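# Double-valley dark solitons in finite-energy solutions of the complex modified Korteweg–de Vries equation: convergent shapes and perpetual shape alteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit multisoliton formulas show that collisions alter the shape of type-I dark solitons of the defocusing complex modified Korteweg–de Vries equation. Here the long-time shape dynamics is determined for every smooth solution of finite energy, with no assumption on its size, its radiation, the number of solitons or the ordering of their velocities. The shape parameter is asymptotically locked to the phase of the background, and its time derivative is square integrable. Conversely, every shape history with this property occurs. The shape converges if the initial energy density has a finite moment of order greater than one, and this threshold is sharp. In particular, arbitrarily small perturbations can make a dark soliton alternate forever between single-valley, flat-bottom and double-valley profiles. Soliton resolution with fixed profiles therefore fails in the energy space of this integrable equation.

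## I. Introduction

Dark solitons are localized dips on a wave of constant intensity, familiar from optical fibers and Bose–Einstein condensates. In most scalar integrable models they leave a collision with their original profile. An exception is the defocusing complex modified Korteweg–de Vries (cmKdV) equation
$$u_t+u_{xxx}-6|u|^2u_x=0, \tag{1}$$
in which two different dark solitons can share a velocity and form a bound state.

Zhang, Qin, Ling and Zhao [2] found that such double-valley states collide inelastically in the Hirota equation, and Ref. [3] treats any number of them. For Eq. (1), Huang, He, Kanna and Rao [1] distinguished type-I solitons, which have three possible valley profiles, from ordinary type-II solitons. Their main result gives the incoming and outgoing shapes for a family of determinant solutions under a fixed velocity ordering. These works all concern finitely many solitons without radiation, so the shape eventually settles.

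For the Cauchy problem, nonlinear steepest descent gives long-time asymptotics for data in weighted spaces [4–6]. In the energy space, a single dark soliton of the Gross–Pitaevskii equation is asymptotically stable [7]. For KdV, Martel and Merle showed that the position shift of a soliton can diverge [8], and that a finite second moment makes it converge [9]. Another divergent example appears in Ref. [10]. Chen, Holmer and Shen recently disproved fixed-profile resolution for energy-critical wave equations by using successive radiation packets [11]. These results do not say whether a type-I soliton has a final shape, or which histories it can follow.

This paper answers both questions in three steps. First, we derive a law of motion for the shape and position in an arbitrary smooth finite-energy solution. Second, we construct solutions with a prescribed shape history, which turns the resulting necessary condition into a characterization. Third, we find the sharp power weight that forces the shape to converge.

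We use the binary Darboux transformation [13], the Miura–Gardner transformation and its matrix form [14], and the exponential weights of Kato and Pego–Weinstein [15]. The idea of proving stability and monotonicity in the Miura variable is taken from Ref. [16].

Section II states the results. Section III analyzes arbitrary solutions, Section IV constructs solutions with prescribed shapes, and Section V concludes. The lemmas are proved in the appendices.

## II. Dark solitons of finite-energy solutions

### A. Explicit formulas for the two types of dark solitons

We use the variable $y=x+6t$ and set
$$\eta=|u|^2-1,\qquad V=V[u]=\begin{pmatrix}\eta&u_y\\ \bar u_y&\eta\end{pmatrix}.$$
The quantity $|V|^2=\operatorname{tr}V^2=2(\eta^2+|u_y|^2)$ is a multiple of the energy density. Equation (1) becomes the first equation below, and differentiation gives the second:
$$u_t+u_{yyy}=6\eta u_y,\qquad V_t+V_{yyy}=3(V^2)_y. \tag{2}$$

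A *finite-energy solution* will mean a smooth solution on $\mathbb R^2$ with $V(t)$ bounded in every $H^s$, locally uniformly in $t$. Every smooth datum with $V\in H^\infty$ generates one, and $\sup_t\|V(t)\|_{H^s}$ is bounded in terms of $\|V(0)\|_{H^s}$ [12, Theorems 1.3 and 1.4]. By Eq. (2), each solution has a mass potential $m$, defined up to a constant by
$$m_y=\eta,\qquad m_t=\tfrac32|V|^2-\eta_{yy}. \tag{3}$$

The cmKdV equation is the compatibility condition of
$$L\psi=\lambda\psi,\quad \psi_t=P\psi,\qquad L=i\begin{pmatrix}\partial_y&-u\\ \bar u&-\partial_y\end{pmatrix},\quad P=-4\partial_y^3+6V\partial_y+3V_y. \tag{4}$$
Since $L^2-1=-\partial_y^2+V$, the spectrum of $L$ in $(-1,1)$ consists of eigenvalues that can accumulate only at $\pm1$. They are simple. They are also independent of $t$, because Eq. (4) gives $|\psi_t|\le C|\psi|$. We write
$$\lambda=\sin\vartheta,\qquad \kappa=\cos\vartheta,\qquad c=4\kappa^2,\qquad |\vartheta|<\pi/2 .$$

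A pair of eigenvalues $\pm\lambda$ with $\lambda>0$ will be called a *type-I soliton*, and any other eigenvalue a *type-II soliton*. Their speed in the variable $y$ is $c$, and their profiles are
$$U_{\vartheta,D}(z)=1-\frac{2\kappa\cosh(D+i\vartheta)}{\cosh D+\lambda\cosh z},\qquad S_\vartheta(z)=1-\frac{2\kappa e^{i\vartheta}}{1+e^z}. \tag{5}$$
The real number $D$ is the shape parameter. Defining $\ell>0$ by $\cosh D=\lambda\cosh\ell$, we find
$$1-|U_{\vartheta,D}|^2=4\kappa^2\frac{1+\cosh\ell\cosh z}{(\cosh\ell+\cosh z)^2}=\kappa^2\Big(\operatorname{sech}^2\frac{z-\ell}2+\operatorname{sech}^2\frac{z+\ell}2\Big). \tag{6}$$
Differentiation with respect to $\cosh z$ shows that the profile is single-valley, flat-bottom or double-valley when $\cosh D$ is less than, equal to or greater than $2\lambda$, respectively. As $D\to\pm\infty$ it separates into two type-II profiles. Thus $\tanh D\in[-1,1]$ parametrizes all shapes, including these two limits.

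**Remark 1.** Up to a constant phase, the single type-I soliton of Ref. [1] is the member of this family with $e^{-D}=\sin2\vartheta$.

### B. Long-time dynamics of the two types of dark solitons

All limits are taken as $t\to+\infty$. The symmetry $u(y,t)\mapsto u(-y,-t)$ gives the corresponding statements for $t\to-\infty$.

**Theorem 1.** *Let $u$ be a finite-energy solution, and let $\delta\in(0,4)$ not be a soliton speed. There is a finite-energy solution $w$, called the background, with $\|V[w](t)\|_{H^s(y\ge\delta t)}\to0$ for every $s$. Let $m$ be its mass potential, and let $\phi$ be a continuous argument of $w$ for $y\ge\delta t$ and large $t$.*

*Each soliton with $c>\delta$ has a $C^1$ position $Y(t)$ and, if it is of type I, a $C^1$ shape parameter $D(t)$, with the following properties.*

*(i) With products taken over these solitons,*
$$\sup_{y\ge\delta t}\Big|u-e^{i\phi}\prod_{\rm I}U_{\vartheta,D(t)}\big(2\kappa(y-Y(t))\big)\prod_{\rm II}S_\vartheta\big(2\kappa(y-Y(t))\big)\Big|\to0 . \tag{7}$$

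*(ii) The functions $\dot Y-c$ and $\dot D$ tend to zero and are square integrable at $+\infty$.*

*(iii) With $m$ and $\phi$ evaluated at $(Y(t),t)$, a type-I soliton satisfies*
$$\begin{aligned}D&=\phi\tan\vartheta+\mathrm{const}+o(1+|D|^{1/2}),\\ Y&=ct-\frac{m}{2\kappa^2}+\mathrm{const}+o(1+|D|^{1/2}).\end{aligned} \tag{8}$$
*A type-II soliton satisfies $Y=ct+(\lambda\phi-m)/(2\kappa^2)+\mathrm{const}+o(1)$.*

*(iv) If $\int_0^\infty y^\sigma|V[u](y,0)|^2dy<\infty$ for some $\sigma>1$, then $Y-ct$ and $D$ have finite limits.*

**Remark 2.** Part (i) serves to define $Y$ and $D$. By Eq. (6), it determines $Y\pm\ell/(2\kappa)$, and hence $Y$ and $|D|$, up to $o(1)$. It also determines $D$ up to $o(1)$, since $\phi_y\to0$ while the phase of $U_{\vartheta,D}$ turns in opposite directions for opposite signs of $D$.

Our main result is the converse of part (ii).

**Theorem 2.** *Let $0<\vartheta<\pi/2$, and let $Y^*,D^*$ be real functions such that $\dot Y^*-c$ and $\dot D^*$ are square integrable at $+\infty$. There is a finite-energy solution with a type-I soliton of parameter $\vartheta$ such that*
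$$|Y-Y^*|+|D-D^*|=o(1+|D^*|^{1/2}). \tag{9}$$
*If also $\int^\infty t\,(|\dot Y^*-c|^2+|\dot D^*|^2)\,dt<\infty$, the solution can be chosen with*
$$\int_{\mathbb R}|y|\,|V[u](y,0)|^2dy<\infty. \tag{10}$$
*The same holds for a type-II soliton with any $|\vartheta|<\pi/2$, with $Y-Y^*\to0$.*

**Corollary 1.** *Fix $0<\vartheta<\pi/2$.*

*(a) A function is, up to $o(1)$, the shape history $\tanh D(t)$ of a finite-energy solution if and only if it equals $\tanh D^*(t)+o(1)$ with $\dot D^*\in L^2$.*

*(b) Theorem 1(iv) fails for $\sigma=1$. For every $A>0$ there is a solution satisfying Eq. (10) with $Y=ct+o(1)$ and $D=A\sin\log\log t+o(1)$.*

*(c) Every profile $U_{\vartheta,D_0}(2\kappa y)$ is a limit of data satisfying Eq. (10) for which $D(t)$ takes every real value at arbitrarily large times. The convergence is locally uniform for $u$ and in $L^2$ for $V[u]$.*

In case (b) the soliton remains a bound state, but its intensity has no limit modulo translations. If $\lambda>1/2$, the solitons in case (c) pass through all three valley profiles infinitely often.

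## III. Asymptotic analysis of arbitrary finite-energy solutions

### A. Solitons on a general background

In this section $V$, $\eta$ and $m$ refer to a finite-energy solution $w$. For $|\lambda|<1$, system (4) for $w$ has a nonzero solution $\psi=(f,\bar f)^T$ that decays as $y\to+\infty$. It is unique up to a real factor and never vanishes. We call $f$ a *right solution*. It satisfies $f_y=-i\lambda f+w\bar f$. Put
$$F=\log f+\kappa(y-ct),\qquad q=F_y,\qquad p=w_y\bar f/f,$$
$$\zeta=-2\log|f|=2\kappa(y-ct)-2\operatorname{Re}F .$$
Dividing the first components of $L\psi=\lambda\psi$, $\psi_{yy}=(\kappa^2+V)\psi$ and $\psi_t=(2V-c)\psi_y-V_y\psi$ by $f$ gives
$$\begin{gathered}w\bar f/f=q-e^{-i\vartheta},\qquad q_y=2\kappa q-q^2+\eta+p,\\ F_t+q_{yy}=3p(\bar q-q)-6\kappa q^2+2q^3.\end{gathered} \tag{11}$$

For right solutions $f=(f_1,\dots,f_N)^T$ at distinct points $\lambda_j$, define
$$u=w+f^TG^{-1}f,\qquad G=I+\int_y^\infty\operatorname{Re}(\bar ff^T)\,ds. \tag{12}$$
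We compare this with the $N$-soliton function
$$\mathcal U(\zeta)=1-v^T(\operatorname{diag}e^{\zeta_j}+\Gamma)^{-1}v,\qquad v_j=e^{i\vartheta_j/2},\qquad \Gamma_{jl}=\frac1{2\cos\frac{\vartheta_j+\vartheta_l}2}.$$
The matrix $\Gamma$ is the real Gram matrix of the functions $v_je^{-\kappa_js}$ on $s>0$, so it is positive definite. Hence $\mathcal U$ extends continuously to $[-\infty,\infty]^N$.

For one index, $\mathcal U=S_\vartheta(z)$ when $\zeta=z-\log2\kappa$. For the pair $\pm\vartheta$, inversion of the $2\times2$ matrix gives $\mathcal U=U_{\vartheta,D}(z)$ when $\zeta_\pm=z\mp D+\log\frac\lambda{2\kappa}$.

Setting $\zeta_l=+\infty$ deletes the index $l$. For $\zeta_l=-\infty$, let $s_{jl}=\sin\frac{\vartheta_j-\vartheta_l}2\big/\cos\frac{\vartheta_j+\vartheta_l}2$. The identities
$$\Gamma_{jr}-\frac{\Gamma_{jl}\Gamma_{lr}}{\Gamma_{ll}}=s_{jl}s_{rl}\Gamma_{jr},\qquad v_j-\frac{\Gamma_{jl}v_l}{\Gamma_{ll}}=ie^{i\vartheta_l}s_{jl}v_j,\qquad 1-\frac{v_l^2}{\Gamma_{ll}}=-e^{2i\vartheta_l}$$
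and the Schur complement formula give
$$\mathcal U\big|_{\zeta_l=-\infty}=-e^{2i\vartheta_l}\,\mathcal U\big((\zeta_j-2\log|s_{jl}|)_{j\ne l}\big). \tag{13}$$

**Remark 3.** For $w\equiv1$, Eq. (13) shows that being overtaken by a type-II soliton changes $D$ by $\log|\sin(\vartheta-\vartheta_l)/\sin(\vartheta+\vartheta_l)|$. This is the shape-altering collision of Refs. [1–3].

In the next three lemmas $0<k<1$ is fixed. They are proved in Appendices A and B.

**Lemma 1.** *Let all $\kappa_j\ge k$. There is $\epsilon_0>0$, depending only on $k$ and the $\lambda_j$, with the following property. On any half-line $y\ge y_0$ where $|V|\le\epsilon_0$,*
$$|q_j(y)|\le\int_y^\infty e^{-k(s-y)}|V(s)|\,ds, \tag{14}$$
*and the function (12) satisfies $u=e^{i\phi}\mathcal U(\zeta)+O(\sup_{s\ge y}|V(s)|)$, where $\phi=\arg w$.*

**Lemma 2.** *(a) Let $u$ be a finite-energy solution, and let $\lambda_1,\dots,\lambda_N$ be its eigenvalues with $\kappa_j\ge k$. Then $u$ has the form (12), where $w$ is a finite-energy solution that has no eigenvalue with $\kappa\ge k$. The difference $V[u]-V[w]$ decays exponentially as $y\to+\infty$.*

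*(b) Conversely, if $|V[w]|\le\epsilon_0$ everywhere, Eq. (12) defines a finite-energy solution that has the $\lambda_j$ as eigenvalues, and*
$$|V[u]-V[w]|\le C\int_y^\infty e^{-k(s-y)/2}|V[w]|\,ds+C\sum_je^{-|\zeta_j|}. \tag{15}$$

**Lemma 3.** *Suppose that $w$ has no eigenvalue with $\kappa\ge k$. Then $\|V(t)\|_{H^s(y\ge12k^2t)}\to0$ for every $s$. Put*
$$\mathcal L(Y,t)=\int e^{-k|y-Y|}|V(y,t)|^2dy .$$
*There is a function $\tau(T)\to0$ such that*
$$\int_T^\infty\mathcal L(Y(t),t)\,dt\le\tau(T) \tag{16}$$
*whenever $Y(T)\ge11k^2T$ and $\dot Y\ge10k^2$ on $[T,\infty)$. If $\int_0^\infty y^\sigma|V(y,0)|^2dy<\infty$, then $\tau(T)=O(T^{-\sigma})$.*

Lemma 3 requires no smallness of $w$.

### B. Proof of Theorem 1

Choose $k$ with $12k^2<\delta$ and apply Lemma 2(a). By Lemma 3, Lemma 1 applies in the region $y\ge\delta t$ for large $t$. By Eqs. (11) and (14), $q_j$ and $F_{j,t}$ tend to zero uniformly there, and $\|q_j\|_{L^2(y\ge\delta t)}\to0$. Consequently,
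$$\partial_y\zeta_j=2\kappa_j+o(1),\qquad \partial_t\zeta_j=-2\kappa_jc_j+o(1),\qquad \zeta_j(\delta t,t)=2\kappa_j(\delta-c_j)t+o(t).$$
If $c_j<\delta$, then $\zeta_j\to+\infty$ uniformly in the region.

*Part (i).* Fix an even nonnegative function $h\in C_c^\infty(-1,1)$ with $\int h=1$. For $c_j>\delta$, set
$$\gamma_j=2\sum_{c_l>c_j}\log|s_{jl}|+\begin{cases}\log\big(|\lambda_j|/(2\kappa_j)\big)&\text{for type I},\\ -\log2\kappa_j&\text{for type II}.\end{cases}$$
For large $t$, the equation $(h*\zeta_j)(y_j,t)=\gamma_j$ has a unique solution $y_j(t)\ge\delta t+1$. It is $C^1$, and $\dot y_j\to c_j$. The Cauchy–Schwarz inequality gives, uniformly in the region,
$$\zeta_j(y,t)=\gamma_j+2\kappa_j(y-y_j)+o(1+|y-y_j|^{1/2}). \tag{17}$$
Put $Y=y_j$ for a type-II soliton. For a type-I soliton put
$$Y=\tfrac12(y_++y_-),\qquad D=\kappa(y_+-y_-).$$

Divide the region by rays whose speeds lie between consecutive soliton speeds. In the sector containing the speed $c$, the variables $\zeta_l$ tend uniformly to $-\infty$ for $c_l>c$ and to $+\infty$ for $c_l<c$. Lemma 1, the continuity of $\mathcal U$, and Eqs. (13) and (17) now give Eq. (7). The constant phases from Eq. (13) are exactly the left limits of the faster factors in Eq. (7).

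*Parts (ii) and (iv).* Differentiating the definition of $y_j$ gives
$$\dot y_j-c_j=\frac{h*\operatorname{Re}(F_{j,t}+c_jq_j)}{\kappa_j-h*\operatorname{Re}q_j}\bigg|_{y=y_j}.$$
By Eq. (14), $|q_j(y,t)|^2\le C\mathcal L(Y,t)$ for $|y-Y|\le1$. Insert the last identity in Eq. (11) and move the two derivatives from $q_j$ to $h$. This yields
$$|\dot y_j-c_j|^2\le C\mathcal L(y_j,t),$$
and Eq. (16) proves (ii). Under the hypothesis of (iv), it also gives
$$\int_T^{2T}|\dot y_j-c_j|\,dt\le CT^{(1-\sigma)/2}.$$
Summation over dyadic $T$ proves (iv).

*Part (iii).* Consider $H_j=m+2\operatorname{Re}(e^{i\vartheta_j}F_j)$. Taking the modulus in the first identity of Eq. (11), and combining the last identity with Eq. (3), we obtain
$$\partial_yH_j=|q_j|^2,\qquad \partial_tH_j+\partial_y^2|q_j|^2=O(|V|^2+|q_j|^2).$$
All linear terms have cancelled.

Let $Y(t)$ be any $C^1$ curve whose speed tends to a limit greater than $\delta$. The time derivative of $(h*H_j)(Y(t),t)$ is $O(\mathcal L(Y(t),t))$, which is integrable by Eq. (16). Since $\partial_yH_j\to0$, the function $H_j(Y(t),t)$ converges. The first identity of Eq. (11) also shows that $2\operatorname{Im}F_j-\phi$ tends to a constant. Hence $m+2\kappa_j\operatorname{Re}F_j-\lambda_j\phi$ converges along the curve.

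Together with Eq. (17), this gives
$$y_j-c_jt=\frac{\lambda_j\phi-m}{2\kappa_j^2}\bigg|_{(Y(t),t)}+C_j+o(1+|Y-y_j|^{1/2}), \tag{18}$$
with a constant $C_j$. Taking $Y$ to be the position of the soliton proves (iii). ∎

## IV. Solutions with prescribed shape alteration

By Eq. (18), it suffices to prescribe the mass potential and the phase of the background along a curve. The next lemma, proved in Appendix C, does this.

**Lemma 4.** *Let $Y$ be $C^1$ with $\dot Y\to c>0$. Let $m_n,\phi_n$ be real sequences whose increments $\xi_n=(m_n-m_{n-1},\,\phi_n-\phi_{n-1})$ are square summable. For every small $\epsilon>0$ there is a finite-energy solution $w$, with a mass potential $m$ and an argument $\phi$, such that*
$$\sup_t\|V[w](t)\|_{H^2}\le\epsilon,\qquad m(Y(n),n)-m_n\to0,\qquad \phi(Y(n),n)-\phi_n\to0 .$$
*If $\sum n|\xi_n|^2<\infty$, then also $\int|y|\,|V[w](y,0)|^2dy<\infty$.*

### A. Proof of Theorem 2

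Convolution with $h$ changes $Y^*$ and $D^*$ by $o(1)$ and preserves the hypotheses. We may therefore assume that they are smooth, with $\dot Y^*\to c$ and $\dot D^*\to0$.

Choose $k$ and $\delta$ with $12k^2<\delta<c$. Apply Lemma 4 to the curve $Y^*$ with
$$m_n=-2\kappa^2\big(Y^*(n)-cn\big),\qquad \phi_n=D^*(n)\cot\vartheta .$$
Take $\epsilon$ so small that $\sup|V[w]|<\min(\epsilon_0,k^2)$. Then $-\partial_y^2+V[w]>-k^2$, so Lemma 3 applies. In particular, the derivatives of $m$ and $\phi$ along $Y^*$ tend to zero. For all large real $t$ we therefore have
$$m(Y^*,t)=-2\kappa^2(Y^*-ct)+o(1),\qquad \phi(Y^*,t)=D^*\cot\vartheta+o(1).$$

Define $u$ by Eq. (12) with right solutions $f_\pm$ at $\pm\lambda$. By Lemma 2(b), it is a finite-energy solution with these eigenvalues. The argument of Section III B applies to $(w,f_\pm)$, and Eq. (18) along $Y^*$ reads
$$y_\pm=Y^*\pm\frac{D^*}{2\kappa}+C_\pm+o(1+|Y^*-y_\pm|^{1/2}). \tag{19}$$
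Multiplying $f_\pm$ by positive constants shifts $C_\pm$ arbitrarily and independently. Choosing $C_\pm=0$ proves Eq. (9). The moment bound (10) follows from the last statement of Lemma 4 and Eq. (15).

For a type-II soliton, use one right solution and $\phi_n=0$. The resulting asymptotic intensity has a single $\operatorname{sech}^2$ dip, so by Theorem 1 the eigenvalue is indeed of type II. ∎

### B. Proof of Corollary 1

Necessity in (a) follows from Theorem 1(ii) and Remark 2. Sufficiency holds because Eq. (9) implies $\tanh D-\tanh D^*\to0$.

For (b), take $Y^*=ct$ and $D^*=A\sin\log\log t$. Then $t|\dot D^*|^2\le A^2/(t\log^2t)$, which is integrable.

For (c), take $Y^*=ct$ and $D^*=r\sin r$ with $r=\log\log\log t$. Again $t|\dot D^*|^2$ is integrable. In the construction above, multiply $w$ by a constant phase so that $w(0,0)>0$, and normalize $f_\pm$ instead by
$$\zeta_\pm(0,0)=\mp D_0+\log\frac\lambda{2\kappa}.$$
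This changes only the constants in Eq. (19). Thus $D$ is unbounded above and below, and by continuity it takes every value at arbitrarily large times.

As $\epsilon\to0$, Eqs. (12) and (14) give $u(\cdot,0)\to U_{\vartheta,D_0}(2\kappa\,\cdot)$ in $C^1_{\rm loc}$. In Eq. (15), the first term tends to zero in $L^2$ and the second has uniformly exponential tails. Hence $V[u](\cdot,0)$ converges in $L^2$. ∎

## V. Conclusion

In any smooth finite-energy solution of the cmKdV equation, the shape of a type-I dark soliton follows the background phase according to Eq. (8). Finite energy controls the square integral of the phase derivative, but it does not make the phase converge. The possible shape histories are exactly the functions $\tanh D^*+o(1)$ with $\dot D^*\in L^2$. A moment of the energy density of order $\sigma$ guarantees a final shape precisely when $\sigma>1$.

When the two valleys stay a bounded distance apart, position and shape can be prescribed together up to $o(1)$. When the distance is unbounded, Theorem 2 prescribes them only up to $o(1+|D^*|^{1/2})$. We do not describe the radiation in the region $y<\delta t$.

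## Appendix A: Derivation of the Darboux representation

### 1. Proof of Lemma 1

We use Perron's theorem [17] in the following form. If $\psi\not\equiv0$ solves $\psi_{yy}=(\kappa^2+V)\psi$ and $V\to0$, then at each end of the line one of the two ratios $|\psi_y\pm\kappa\psi|/|\psi|$ tends to zero. For a right solution, therefore, $q\to0$ at $+\infty$. Also $q\to0$ at $-\infty$, unless $\lambda$ is an eigenvalue.

Since $|\eta+p|\le|V|$, Eq. (11) gives
$$\partial_y|q|\ge k|q|-|V|\qquad\text{wherever }|q|\le k. \tag{A1}$$
Take $\epsilon_0\le k^2/2$. Integration from $+\infty$ and a continuity argument give Eq. (14) and $|q_j|\le k/2$. Differentiating Eq. (11) shows that $q_j\in H^\infty$ on the half-line.

Put $\omega_j=f_j/|f_j|$ and $\varepsilon(y)=\int_y^\infty e^{-k(s-y)/2}|V|\,ds$. By Eq. (11), after changing the signs of the $f_j$ if necessary,
$$\omega_j=ie^{i\phi/2}v_j+O(\varepsilon),\qquad \partial_y\omega_j=i\omega_j\operatorname{Im}q_j .$$
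These sign changes do not affect Eq. (12). We have $f^TG^{-1}f=\omega^TX\omega$, where $X=(\operatorname{diag}e^{\zeta_j}+\hat G)^{-1}$ and
$$\hat G_{jl}(y)=\operatorname{Re}\Big[\bar\omega_j(y)\omega_l(y)\int_y^\infty e^{-(\kappa_j+\kappa_l)(s-y)+\int_y^s(\bar q_j+q_l)}\,ds\Big].$$
The inequality $|e^z-1|\le|z|e^{|z|}$ and Eq. (14) give $\hat G=\Gamma+O(\varepsilon)$. For small $\epsilon_0$ we have $\hat G\ge\Gamma/2$. The resolvent identity then gives $X=(\operatorname{diag}e^{\zeta_j}+\Gamma)^{-1}+O(\varepsilon)$, uniformly in $\zeta$. This proves the lemma. ∎

We also need a derivative bound. Differentiation gives
$$\partial_y\hat G_{jl}=\big(\kappa_j+\kappa_l-\operatorname{Re}(q_j+q_l)\big)\hat G_{jl}-\operatorname{Re}(\bar\omega_j\omega_l)=O(\varepsilon).$$
Both $X$ and $(\operatorname{diag}e^{\zeta_j})X=I-\hat GX$ are bounded, so $X_{rj}e^{\zeta_j}X_{jl}=O(e^{-|\zeta_j|})$. Hence
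$$|\partial_y(\omega^TX\omega)|+|\partial_y(\omega^TX\bar\omega)|\le C\Big(\varepsilon+\sum_je^{-|\zeta_j|}\Big). \tag{A2}$$
Repeated differentiation shows that both derivatives lie in $H^\infty$ on the half-line.

### 2. Proof of Lemma 2

We first verify the binary Darboux transformation in the form needed. Let $\varphi=(\varphi_j)$ be such that $(\varphi_j,\bar\varphi_j)^T$ solves system (4) for $u$ at distinct points $\lambda_j$. Suppose that $\varphi$ decays exponentially at one end $y_*$ of the line. Let $\Omega_0$ be a constant real diagonal matrix, and suppose that
$$\Omega=\Omega_0+\int_{y_*}^y\operatorname{Re}(\bar\varphi\varphi^T)\,ds$$
is invertible. Set $f=\Omega^{-1}\varphi$ and $w=u-\varphi^Tf$.

With $\Lambda=\operatorname{diag}\lambda_j$, the Wronskian identity gives $\operatorname{Im}(\bar\varphi\varphi^T)=[\Lambda,\Omega]$. Substituting $\Omega_y=\bar\varphi\varphi^T-i[\Lambda,\Omega]$, we obtain
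$$f_y=-i\Lambda f+w\bar f,\qquad (f^T\bar\varphi)_y=|u|^2-|w|^2 .$$
Let $\Phi$ have rows $\varphi^T/\sqrt2$ and $\bar\varphi^T/\sqrt2$, and put $\Psi=\Phi\Omega^{-1}$. Then
$$V[w]=V[u]-2(\Psi\Phi^*)_y,\qquad \Omega_y=\Phi^*\Phi,$$
$$\Omega_t=-4(\Phi^*\Phi_{yy}-\Phi_y^*\Phi_y+\Phi_{yy}^*\Phi)+6\Phi^*V[u]\Phi .$$
Inserting $\Phi=\Psi\Omega$ into $\Phi_t=P[u]\Phi$ yields
$$(\Psi_t-P[w]\Psi)\,\Omega=6\big[(V[w]\Psi-\Psi_{yy})\Phi^*-\Psi(V[u]\Phi-\Phi_{yy})^*\big]\Phi=0,$$
because both terms in the bracket equal $\Psi(\Lambda^2-I)\Phi^*$. Thus $f$ solves both Lax equations for $w$. Their compatibility gives $(w_t+w_{yyy}-6(|w|^2-1)w_y)\bar f=0$, so $w$ solves the cmKdV equation.

*(a)* Take normalized eigenfunctions $\varphi_j$, with $y_*=-\infty$ and $\Omega_0=0$. Then $\Omega>0$ and $\Omega(+\infty)=I$. Since $(\Omega^{-1})_y=-\operatorname{Re}(\bar ff^T)$, we have $\Omega^{-1}=G$. This proves Eq. (12).

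At $+\infty$, the difference $V[u]-V[w]$ and its derivatives decay exponentially. At $-\infty$, apply the mirror image of the computation leading to Eq. (A2), with the diagonal term absent. It shows that this difference is in $H^\infty$ and that each $|\varphi_j||f_j|$ is bounded. The estimates are locally uniform in $t$, so $w$ is a finite-energy solution.

As $y\to-\infty$,
$$\int_y^\infty|f_j|^2=G_{jj}-1\ge\frac1{\Omega_{jj}}-1\to\infty .$$
Hence $f_j$ is a right solution, and $\lambda_j$ is not an eigenvalue for $w$. If $g$ were an eigenfunction for $w$ at another point $\lambda$ with $\kappa\ge k$, then
$$\tilde g=g+\sum_j\varphi_j\frac{\operatorname{Im}(\bar f_jg)}{\lambda_j-\lambda}$$
would satisfy $\tilde g_y=-i\lambda\tilde g+u\overline{\tilde g}$. Moreover $|\tilde g|\le C|g|$, and $\tilde g/g\to1$ at $+\infty$. Thus $\lambda$ would be an eigenvalue for $u$, which is a contradiction.

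*(b)* Apply the transformation to $(w,f)$ with $\Omega=-G$. Equation (A2) holds on the whole line and gives Eq. (15) and $V[u]\in H^\infty$. For $\varphi=G^{-1}f$ we have $(G^{-1})_y=\operatorname{Re}(\bar\varphi\varphi^T)$. Since $G^{-1}$ tends to $0$ at $-\infty$ and to $I$ at $+\infty$, the $\varphi_j$ are normalized eigenfunctions. ∎

## Appendix B: Long-time analysis of the background

We prove Lemma 3. Let $\mu=\sqrt{1-k^2}$, and let $\Psi$ have columns $(f_\pm,\bar f_\pm)^T$, where $f_\pm$ are right solutions at $\pm\mu$.

The operator $-\partial_y^2+V+k^2=L^2-\mu^2$ is strictly positive. If $\Psi(y_0)b=0$ for a vector $b\ne0$, then $\Psi b$, extended by zero to $y<y_0$, would be a nonzero null vector of its quadratic form. Hence $\Psi$ is invertible. The Wronskian $\Psi^*\Psi_y-\Psi_y^*\Psi$ vanishes, so $M=\Psi_y\Psi^{-1}$ is Hermitian. Put $W=M+k$. Explicitly,
$$W=\begin{pmatrix}q_+\omega_+&q_-\omega_-\\ \overline{q_+\omega_+}&\overline{q_-\omega_-}\end{pmatrix}\begin{pmatrix}\omega_+&\omega_-\\ \bar\omega_+&\bar\omega_-\end{pmatrix}^{-1}. \tag{B1}$$

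Since $\pm\mu$ are not eigenvalues, $q_\pm\to0$ at both ends, and Eqs. (A1) and (11) give $q_\pm\in H^\infty(\mathbb R)$. The determinant of the inverted matrix in Eq. (B1) tends to $2\mu$ in modulus at both ends. Thus $W\in H^\infty$. These statements are locally uniform in $t$, because Eq. (11) gives $|q_t|\le C(|q|+|V|+|V_y|+|V_{yy}|)$.

We have $\Psi_t=B\Psi$ with $B=(2V-4k^2)M-V_y$. The relations $M_y+M^2=V+k^2$ and $M_t=B_y+[B,M]$ become
$$V=W_y+W^2-2kW,\qquad W_t+W_{yyy}=3\{W^2-2kW,\,W_y\}, \tag{B2}$$
where braces denote the anticommutator. Therefore
$$\partial_t|W|^2+\partial_y^3|W|^2=\partial_y\big[3|W_y|^2+\operatorname{tr}(3W^4-8kW^3)\big]. \tag{B3}$$

Let $\varrho(y)=(1+e^{-ky})^{-1}$, so that $|\varrho'''|\le k^2\varrho'$. For real $r$ we have $3r^4-8kr^3\ge r^4-8k^2r^2$, since the difference is $2r^2(r-2k)^2$. If $\dot Y\ge10k^2$, it follows that
$$\begin{aligned}\frac d{dt}\int\varrho(y-Y)|W|^2&\le-\int\varrho'(y-Y)\big(3|W_y|^2+|W^2|^2+k^2|W|^2\big)\\ &\le-C^{-1}\mathcal L(Y,t).\end{aligned} \tag{B4}$$
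Apply this to $Y(t)=k^2T+10k^2t$ on $[0,T]$. We obtain
$$\int\varrho(y-11k^2T)|W(y,T)|^2dy\le\tau_0(T):=\int\varrho(y-k^2T)|W(y,0)|^2dy\to0. \tag{B5}$$
Equations (B4) and (B5) give Eq. (16) with $\tau=C\tau_0$. By Eqs. (14) and (B1), a finite moment of order $\sigma$ on $y>0$ passes from $|V(y,0)|^2$ to $|W(y,0)|^2$. In that case $\tau_0(T)=O(T^{-\sigma})$.

Finally, let $\chi$ be smooth, equal to $0$ for $y\le0$ and to $1$ for $y\ge1$. By Eqs. (B2) and (B5) and the embedding $L^1\subset H^{-1}$, the function $\chi(y-11k^2t)V(y,t)$ tends to zero in $H^{-1}$. It is bounded in every $H^s$, so by interpolation it tends to zero in every $H^s$. ∎

## Appendix C: Construction of a background with prescribed mass and phase

We prove Lemma 4. We first solve backward in time, inserting the required mass and phase at integer times. We then show that the true solution with the same initial datum has nearly the same mass and phase on the curve.

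### 1. Two estimates

*Conserved functionals.* As in Ref. [14], solve the first equation of (B2) for $W$ as a formal series in $1/k$. By Eq. (B3), each coefficient of $\int\operatorname{tr}W^2$ is conserved. The coefficient of $(2k)^{-2j-2}$ equals $(-1)^j\|\partial_y^jV\|_{L^2}^2$ plus terms of degree $d\ge3$ containing $2j+4-2d$ derivatives.

After integration by parts, we obtain for each integer $s\ge1$ a conserved functional $E_s$. Its density is the trace of a polynomial in $V,\dots,\partial_y^sV$ without constant or linear terms. For small $V$,
$$E_s=\|V\|_{H^s}^2+O(\|V\|_{H^s}^3). \tag{C1}$$

*Weighted decay.* Put $a=\sqrt c/2$ and $\beta=a^3/4$, and consider times at which $\dot Y\ge2a^2$. Suppose that
$$z_t+z_{yyy}=a_1z_y+a_2z+a_3\bar z,\qquad \|a_j\|_{H^s}\le\epsilon,\quad s\ge1 .$$
For $Z=e^{a(y-Y)}z$, with all norms taken in $H^{s+1}$, integration by parts gives
$$\frac12\frac d{dt}\|Z\|^2\le-3a\|Z_y\|^2-a^3\|Z\|^2+C_s\epsilon\big(\|Z_y\|^2+\|Z\|^2\big)\le-2\beta\|Z\|^2, \tag{C2}$$
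provided that $\epsilon$ is small depending on $s$. Here the terms containing $a_j$ are bounded in $H^s$ and paired with $Z$ in $H^{s+2}$. By reflection, $e^{-a(y-Y)}z$ decays at the same rate backward in time.

In both applications below, $z$ is bounded and lies in $H^\infty$ on the side where the weight grows. Finiteness of the weighted norm then propagates, by using the weights $e^{ay}/(1+\nu e^{ay})$ and letting $\nu\downarrow0$ [15].

### 2. Backward construction

Write $\xi_n=(\xi_n^1,\xi_n^2)$ and put
$$\alpha_n=\sum_le^{-\beta|l-n|}|\xi_l|,\qquad h_n=h(y-Y(n)),\qquad J_n=(1+\xi_n^1h_n)^{1/2}\exp\Big(-i\xi_n^2\int_y^\infty h_n\Big).$$
The sequence $\alpha_n$ is square summable. The multiplier $J_n$ equals $1$ for $y\ge Y(n)+1$ and $e^{-i\xi_n^2}$ for $y\le Y(n)-1$.

Fix large integers $n_0<n_1$. Set $\tilde w=e^{i\phi_{n_1}}$ for $t\ge n_1$. Solve the cmKdV equation backward to time $n_0$, imposing the jumps
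$$\tilde w(n-)=J_n\tilde w(n),\qquad n_0<n\le n_1 .$$
All constants below are independent of $n_1$. For $n\le t<n+1$, let
$$A(t)=\|e^{-a(y-Y(t))}(\tilde w-e^{i\phi_n})\|_{H^{s+1}} .$$
We claim that for each $s\ge2$ there is $T_s$ such that, at times beyond $\max(T_s,n_0)$,
$$A(n)+A(n-)\le C_s\alpha_n,\qquad \|V[\tilde w](t)\|_{H^s}^2\le C_s\sum_{l>t}\alpha_l^2. \tag{C3}$$

We use backward induction. Suppose that $\|V[\tilde w]\|_{H^s}\le\epsilon_s$ on $[n,\infty)$, where $\epsilon_s$ is a fixed small constant. For $l\ge n$, Eq. (C2) and the definition of $J_l$ give
$$A(l)\le e^{-2\beta}A((l+1)-),\qquad A(l-)\le(1+C|\xi_l|)A(l)+C|\xi_l| .$$
For large $T_s$ we have $1+C|\xi_l|\le e^\beta$, and the first bound in Eq. (C3) follows.

Outside the interval $|y-Y(l)|\le1$, a jump only conjugates $V[\tilde w]$ by a constant unitary matrix, so it leaves the density of $E_s$ unchanged. Inside this interval, $V[\tilde w]$ is $O(\alpha_l)$ in $H^s$ both before and after the jump. Thus each jump changes $E_s$ by $O(\alpha_l^2)$, and
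$$E_s(n-)\le C\sum_{l\ge n}\alpha_l^2,\qquad \|V[\tilde w](n-)\|_{H^s}\le\epsilon_s+C\alpha_n .$$
Conservation of $E_s$, Eq. (C1) and continuity give the second bound in Eq. (C3) on $[n-1,n)$. For large $T_s$ its right side is below $\epsilon_s^2$, which closes the induction.

Fix $n_0\ge T_2$ so large that $\|V[\tilde w]\|_{H^2}\le\epsilon/2$. For higher $s$, only finitely many jumps occur between $n_0$ and $T_s$. Hence $V[\tilde w](n_0)$ is bounded in every $H^s$, independently of $n_1$.

Choose the mass potential $\tilde m$ and the argument $\tilde\phi$ to equal $m_{n_1}$ and $\phi_{n_1}$ for $t\ge n_1$, and to be unchanged to the right of each jump. Their limits at $y=-\infty$ are constant between jumps. Since the jump at time $l$ adds $\xi_l^1h_l(1+\tilde\eta(l))$ to $\tilde\eta$,
$$\tilde\phi(-\infty,n)=\phi_n,\qquad \tilde m(-\infty,n)=m_n-\sum_{n<l\le n_1}\xi_l^1\int h_l\tilde\eta(l)\,dy .$$
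Each term of the sum is $O(\alpha_l^2)$. The values at $y=Y(n)$ differ from those at $-\infty$ by $O(A(n))$. Therefore
$$|\tilde m(Y(n),n)-m_n|+|\tilde\phi(Y(n),n)-\phi_n|\le C\alpha_n+C\sum_{l>n}\alpha_l^2,\qquad n_0\le n\le n_1. \tag{C4}$$

### 3. Removal of the jumps

Let $w$ be the true solution with $w(n_0)=\tilde w(n_0)$, and let $m,\phi$ agree with $\tilde m,\tilde\phi$ at that time. By Eq. (C1), $\|V[w](t)\|_{H^2}\le\epsilon$ for all $t$. Between jumps, $z=w-\tilde w$ satisfies
$$z_t+z_{yyy}=6(|w|^2-1)z_y+6\tilde w_y(\bar wz+\tilde w\bar z).$$
At time $n$, the function $z$ changes by a term of size $O(|\xi_n|)$ in $W^{2,\infty}$, supported in $y\le Y(n)+1$. Applying Eq. (C2) forward in time with $s=1$ gives
$$\|e^{a(y-Y(n))}z(n)\|_{H^2}\le C\alpha_n .$$

The differences $m-\tilde m$ and $\phi-\tilde\phi$ vanish at $y=+\infty$, because their time derivatives do and the jumps have no effect there. Integrating their $y$-derivatives over $[Y(n),\infty)$ shows that both are $O(\alpha_n)$ at $(Y(n),n)$. Thus Eq. (C4) also holds for $m$ and $\phi$.

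Now let $n_1\to\infty$. The functions $V[w]$ are bounded in every $H^s$, uniformly in $t$ and $n_1$. By the Arzelà–Ascoli theorem, a subsequence of $(w,m,\phi)$ converges in $C^\infty_{\rm loc}(\mathbb R^2)$. The limit is a finite-energy solution that satisfies Eq. (C4) for every $n\ge n_0$. The right side of Eq. (C4) tends to zero, as required.

### 4. The first moment

If $\sum n|\xi_n|^2<\infty$, then $\sum n\alpha_n^2<\infty$. Equation (2) gives
$$\partial_t|V|^2+\partial_y^3|V|^2=\partial_y\big(3|V_y|^2+4\operatorname{tr}V^3\big).$$
Let $\langle y\rangle=(1+y^2)^{1/2}$. Using truncated weights, we see that between jumps $\int\langle y\rangle|V[\tilde w]|^2dy$ changes at a rate of at most $C\|V[\tilde w]\|_{H^1}^2$. The jump at time $n$ changes it by $O(n\alpha_n^2)$, and it vanishes at time $n_1$. By Eq. (C3),
$$\int\langle y\rangle|V[\tilde w](y,n_0)|^2dy\le C\sum_n\Big(n\alpha_n^2+\sum_{l>n}\alpha_l^2\Big)\le C\sum_nn\alpha_n^2 .$$
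Fatou's lemma passes this bound to the limit solution. The same differential inequality carries its finiteness from $t=n_0$ to $t=0$. ∎
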